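\documentclass{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1}\par\nopagebreak\smallskip\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On rational solutions of the 2d gravity water wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the equations for 2d gravity waves on deep water, written in conformal variables, have no rational solution which is at rest at infinity, other than the flat one. This proves a conjecture of Dyachenko, Dyachenko, Lushnikov and Zakharov for every non-zero value of gravity. For zero gravity we prove the conjecture under additional assumptions.
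\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the potential motion of an infinitely deep 2d ideal fluid with a free surface, under gravity $g\in\R$ and without surface tension. Let $z(w,t)$ map the lower half-plane $\C_-$ conformally onto the fluid domain, and let $f=u_1-iu_2$ be the complex velocity. In Dyachenko's variables~\cite{Dy} $R=1/z_w$ and $V=if$ the equations of motion are
\begin{equation}\label{eq}
\begin{array}{rcl}
R_t & = & i\,(UR_w-RU_w)\,,\\
V_t & = & i\,(UV_w-RB_w)+g\,(R-1)\,,\\
U & = & P(R\bar V+\bar RV)\,,\qquad B\ =\ P(V\bar V)\,.
\end{array}
\end{equation}
Here $\bar G(w)=\overline{G(\bar w)}$, and $P$ is the projection on functions holomorphic in $\C_-$. If $G$ is rational, vanishes at infinity and has no real poles, then $PG$ is the sum of its principal parts in the upper half-plane $\C_+$.

The right-hand sides of~\eqref{eq} are rational whenever $R$ and $V$ are, and so it is natural to look for solutions which stay rational. For the Hele-Shaw problem such solutions exist in every degree, see Richardson~\cite{Ri}. We will say that $(R,V)$ is a {\it rational solution} on an open time interval if
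\begin{itemize}
\item[(a)] for each $t$ the functions $R,V$ are rational in $w$, with $R(\infty,t)=1$ and $V(\infty,t)=0$;
\item[(b)] all poles of $R$ and $V$, and all zeros of $R$, lie in $\C_+$;
\item[(c)] for each $w\in\R$ the functions $R,V$ are $C^1$ in $t$ and satisfy~\eqref{eq}.
\end{itemize}
Condition (b) says that the map is locally conformal and the velocity is regular up to the surface. We do not require that $z$ be injective or that the energy be finite. The {\it trivial} solutions are the flat state $R=1,\ V=0$ and, when $g=0$, a fluid of any shape at rest.

A.~Dyachenko, S.~Dyachenko, Lushnikov and Zakharov conjectured in~\cite[Section 3]{DDLZ} that every rational solution is trivial. The conjecture agrees with the asymptotic calculations of Tanveer~\cite{Ta} and of Kuznetsov, Spector and Zakharov~\cite{KSZ}, in which a pole immediately splits into a pair of branch points. It was shown in~\cite{DDLZ} that a common simple pole of $R$ and $V$ cannot persist. Lushnikov and Zakharov~\cite{LZ} found necessary conditions for the persistence of poles of any order. They also proved the conjecture for functions of the form
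\begin{equation}\label{lz}
R=1+\frac{R_{-1}(t)}{w-a(t)}+\frac{R_{-2}(t)}{(w-a(t))^2}\,,\qquad V=\frac{V_{-1}(t)}{w-a(t)}\,.
\end{equation}
To our knowledge these are the strongest results so far. The hypotheses of the conjecture matter. There are solutions of the form~\eqref{lz} which violate (b), see~\cite{LZ}, and there are many exact solutions which are not at rest at infinity, see~\cite{ZD,ZK}. With surface tension, Crapper's periodic waves~\cite{Cr} are rational in $e^{iw}$.

Our results cover three situations, with no restriction on the degree in any of them.

\smallskip\noindent
(i) {\it Non-zero gravity}\\
For $g\ne0$ the conjecture holds in full: the flat state is the only rational solution, see Theorem~\ref{main}. This is our main result. It includes both gravity waves ($g>0$) and the Rayleigh--Taylor problem ($g<0$).

\smallskip\noindent
(ii) {\it The zeros of $R$ are simple}\\
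In this generic situation the conjecture holds for every $g$, including $g=0$, see Theorem~\ref{simple}. We treat it first, as it is short and is needed for (i).

\smallskip\noindent
(iii) {\it Zero gravity, and $V$ has a single pole}\\
The conjecture holds for a pole of any order and for any $R$, see Theorem~\ref{onepole}. We do not settle the remaining case, in which $g=0$, $R$ has a multiple zero, and $V$ has at least two distinct poles.

\smallskip
The idea behind (i) is as follows. In a freely falling frame we regard the complexified surface, together with its velocity potential, as a curve in $\C^3$. The end of the curve which represents the far field drifts in the direction of the potential like $g^2t^3/3$. Seen from far away, the other components of the curve do not move at all. As the curve is connected, it can have no other components. We make the limit precise with formal Puiseux series, so that we never need to continue the solution beyond the interval on which it is given.

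\section{Preliminaries}\label{prelim}

Let $(R,V)$ be a rational solution. By continuity in $t$, it is enough to prove our theorems on some subinterval of each given interval. We will therefore shrink the time interval freely.

\begin{proposition}\label{analytic}
On a suitable subinterval the degrees of $R$ and $V$ are constant, and their coefficients (in lowest terms, with monic denominators) are analytic in $t$. The field generated over $\C$ by $t$, by these coefficients and by their conjugates is closed under $d/dt$.
\end{proposition}

\begin{proof}
The set of times at which $R$ has degree at most $n$ is closed, as one sees by normalizing the coefficients and passing to a limit. The same is true for $V$. By Baire's theorem the degrees are bounded on a subinterval, and near a time at which their sum is largest they are constant.

Write $R=A/Q$, with $A,Q$ coprime and monic of degree $n$, and fix distinct real points $w_1,\dots,w_{2n}$. The linear system $A(w_i)=R(w_i)Q(w_i)$ determines the $2n$ coefficients uniquely, since for another monic solution $A',Q'$ the polynomial $A'Q-AQ'$ has $2n$ zeros and degree less than $2n$. Hence the coefficients are rational functions of the values $R(w_i,t)$, regular along our solution. We treat $1+V$ in the same way. By (b) and partial fractions, the right-hand sides of~\eqref{eq} at a real point are rational in the coefficients and their conjugates, and are again regular along the solution. So the chosen values of $R,V$ and their conjugates solve an ODE with a rational right-hand side, and both statements follow. (The same passage to an analytic ODE is made in~\cite{EHS} for Euler flows with finitely many Fourier modes.)
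\end{proof}

We denote by $K$ the algebraic closure of this field. The time derivative, written as a dot or as $\partial_t$, extends uniquely to $K$. After shrinking the interval again, the distinct zeros and poles of $R$ and $V$ are analytic in $t$, have constant multiplicities and do not collide. We regard them as elements of $K$. The distinct zeros of $R$ will be denoted by $p_1,\dots,p_N$.

We set
\begin{equation}\label{defs}
Z=\frac1R\,,\qquad F=f-igt\,,\qquad b=\bar fR-iU\,,\qquad D=\partial_t+b\,\partial_w\,.
\end{equation}
Thus $F$ is the velocity in a freely falling frame, and $D$ is the material derivative along the surface, as in~\cite{Wu}. From $U+\bar U=R\bar V+\bar RV$ we get
\begin{equation}\label{breal}
b=\bar b=f\bar R+i\bar U\,.
\end{equation}
Using also $B+\bar B=f\bar f$, we can rewrite~\eqref{eq} as
\begin{equation}\label{ZF}
Z_t+(bZ)_w=\bar f_w\,,\qquad DF=R\,(\bar B_w-f\bar f_w-ig)\,.
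\end{equation}
These two equations imply
\begin{align}
(FZ)_t+(bFZ)_w&=\bar B_w-igt\bar f_w-ig\,,\label{FZ}\\
(F^2Z)_t+(bF^2Z)_w&=2F\,(\bar B_w-f\bar f_w-ig)+F^2\bar f_w\,.\label{FFZ}
\end{align}

\begin{proposition}\label{poles}
The function $F$ is regular at each $p_j$, and $FZ$ and $F^2Z$ have no finite poles other than the $p_j$. Moreover $\dot p_j=b(p_j)$, and the values $v_j=F(p_j)$ and the residues of $Z$, $FZ$, $F^2Z$ at $p_j$ do not depend on $t$.
\end{proposition}

\noindent
The conservation of $v_j$ and of the residues of $Z$ and $FZ$ goes back to~\cite{ZD,DDLZ}, and the restriction on the poles is close to~\cite[Theorem 1]{LZ}.

\begin{proof}
The functions $\bar R,\bar f,\bar U,\bar B$ are holomorphic in $\C_+$, and $\bar R$ has no zeros there. By~\eqref{breal} and~\eqref{ZF},
\begin{equation}\label{local}
(\bar RfZ)_w=\bar f_w-Z_t-i(\bar UZ)_w\,.
\end{equation}
In $\C_+$ the right-hand side is regular wherever $Z$ is, and has a pole of order at most $n+1$ where $Z$ has a pole of order $n$. So $FZ$ is regular away from the $p_j$, and $F$ is regular at the $p_j$. In the same way~\eqref{FZ} shows that $\bar RfFZ$, and hence $F^2Z$, is regular in $\C_+$ away from the $p_j$.

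The most singular term at $p_j$ in the first equation of~\eqref{ZF} gives $\dot p_j=b(p_j)$. The second equation then gives $\dot v_j=DF(p_j)=0$. Finally, we take residues at $p_j$ in the first equation of~\eqref{ZF} and in~\eqref{FZ}, \eqref{FFZ}.
\end{proof}

Let $c_j$ and $\mu_j$ be the residues of $Z$ and $FZ$ at $p_j$. We introduce primitives $X$, $Y$, $\Phi$ of $Z$, $\bar Z$ and $FZ+\bar F\bar Z$, respectively:
\begin{equation}\label{XYP}
\begin{array}{c}
\displaystyle X=x+\sum_j c_j\log(w-p_j)\,,\qquad Y=y+\sum_j \bar c_j\log(w-\bar p_j)\,,\\[4mm]
\displaystyle \Phi=\vp+\sum_j \big(\mu_j\log(w-p_j)+\bar\mu_j\log(w-\bar p_j)\big)\,.
\end{array}
\end{equation}
Here $x,y,\vp\in K(w)$ are normalized at $w=\infty$ by
\begin{equation}\label{norm}
x=w+\tfrac i2gt^2+O(w^{-1})\,,\quad y=w-\tfrac i2gt^2+O(w^{-1})\,,\quad \vp=\tfrac13g^2t^3+O(w^{-1})\,.
\end{equation}
Thus $X$ and $Y$ are $z$ and $\bar z$ in the falling frame, and $\Phi$ is twice the velocity potential. Only derivatives of the logarithms will be used, and these lie in $K(w)$. We write $dG=G_w\,dw$ and
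\[
\{G,H\}=G_t\,dH-H_t\,dG\,.
\]
This bracket does not change if a multiple of $\partial_w$ is added to $\partial_t$.

\begin{proposition}\label{brackets}
We have
\begin{equation}\label{br}
\{X,Y\}=\bar F\,dY-F\,dX\,,\qquad \{\Phi,X\}=-\bar F^2\,dY\,,\qquad \{\Phi,Y\}=-F^2\,dX\,.
\end{equation}
The quantities $r_j=y(p_j)$ satisfy
\begin{equation}\label{rj}
\dot r_j=v_j-\sum_l \bar c_l\,\frac{\partial_t(p_j-\bar p_l)}{p_j-\bar p_l}\,.
\end{equation}
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{DX}
DX=\bar F\,,\qquad DY=F\,,\qquad D\Phi=F\bar F\,.
\end{equation}
The $w$-derivatives of these identities follow from~\eqref{ZF}, \eqref{FZ} and their conjugates. The identities hold at $w=\infty$ by~\eqref{norm}, as $b(\infty)=0$. This proves~\eqref{DX}. We obtain~\eqref{br} by computing the brackets with $D$ in place of $\partial_t$. Evaluating $DY=F$ at $p_j$ gives~\eqref{rj}.
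\end{proof}

Identity~\eqref{rj} says that the singularities are carried by the analytically continued flow. Compare the moments in~\cite{Ri} and the virtual fluid of~\cite{DDZ}.

We next explain how we pass to large scales. For an algebraically closed field $k\supset\C$, let $\KK$ be the field of Puiseux series $a=\sum_q a_qs^q$ with $a_q\in k$, where the exponents are rational, have a common denominator and are bounded above. This field is algebraically closed. We write $\deg a$ for the largest exponent which occurs in $a$, with $\deg0=-\infty$. The {\it reduction} of $a$ is $[a]=a_0$ if $\deg a\le0$, and $[a]=\infty$ otherwise.

\begin{proposition}\label{scale}
Let $\xi_1,\dots,\xi_m\in K$ be such that $K$ is algebraic over $\C(\xi_1,\dots,\xi_m)$. Then for some $k$ there are an embedding $K\subset\KK$ over $\C$ and a number $\nu\in\Q$ such that
\begin{equation}\label{xi}
\max_i\,\deg\xi_i\le1\,,\qquad \max_i\,\deg\dot\xi_i=\nu\,.
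\end{equation}
Moreover, $\partial_t$ extends to $\KK$ as $s^{\nu-1}\sum_i e_i\partial_i$, where the sum is finite, $\deg e_i\le 0$, and the $\partial_i$ are derivations of $k$ over $\C$ acting on the coefficients. In particular, with $\delta=\sum_i[e_i]\,\partial_i$,
\begin{equation}\label{der}
\deg\dot a\le\deg a+\nu-1\quad\hbox{for all $a\in\KK$}\,,\qquad [\dot a/s^\nu]=\delta[a/s]\quad\hbox{if $\deg a\le1$}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $d\ge1$ be the transcendence degree of $K$. We use Noether normalization in its projective form, see~\cite[Chapter 1, \S5]{Sh}. Choose linear combinations $\zeta_1,\dots,\zeta_d$ of the $\xi_i$ which have no common zero on the part at infinity of the variety with coordinate ring $\C[\xi_1,\dots,\xi_m]$. Then the $\zeta_i$ are algebraically independent, and each $\xi_i$ satisfies an equation
\[
\xi^n+A_1(\zeta)\,\xi^{n-1}+\dots+A_n(\zeta)=0\,,
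\]
where $A_j$ is a polynomial of degree at most $j$. Let $k$ be the algebraic closure of $\C(u_1,\dots,u_d)$, with indeterminates $u_i$, and extend $\zeta_i\mapsto su_i$ to an embedding of $K$. The equations give $\deg\xi_i\le1$.

We set $\nu=\max\deg\dot\zeta_i$, which is finite because $\partial_t\ne0$, and we let $e_i=\dot\zeta_i/s^\nu$ and $\partial_i=\partial/\partial u_i$. The derivation $s^{\nu-1}\sum e_i\partial_i$ agrees with $\partial_t$ on the $\zeta_i$, and hence on $K$. This gives~\eqref{der}, and so $\deg\dot\xi_i\le\nu$. Equality holds for some $i$, because the $\dot\zeta_j$ are linear combinations of the $\dot\xi_i$.
\end{proof}

Two consequences of~\eqref{der} will be used repeatedly. Taking $a=t$, and then applying~\eqref{der} to the terms of~\eqref{rj} and of its conjugate, we obtain
\begin{equation}\label{cons}
\deg t\ge1-\nu\,,\qquad \deg(\dot r_j-v_j)\le\nu-1\,,\qquad \deg(\dot{\bar r}_j-\bar v_j)\le\nu-1\,.
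\end{equation}

\section{Simple zeros}\label{secsimple}

\begin{theorem}\label{simple}
Let $g\in\R$. A rational solution for which all zeros of $R$ are simple is trivial.
\end{theorem}

\begin{proof}
By Proposition~\ref{poles},
\begin{equation}\label{pf}
F^nZ=(-igt)^n+\sum_l\frac{c_lv_l^n}{w-p_l}\,,\qquad n=0,1,2\,.
\end{equation}
If $N=0$ this gives $R=1$ and $V=0$, so let $N\ge1$. The function $(F-v_j)^2Z$ vanishes at $p_j$, and hence
\begin{equation}\label{null}
(v_j+igt)^2+\sum_{l\ne j}\frac{c_l\,(v_l-v_j)^2}{p_j-p_l}=0\,.
\end{equation}
In the present case $r_j=p_j-igt^2/2$, and we can apply Proposition~\ref{scale} to the elements $t,r_j,\bar r_j$. By~\eqref{xi} and~\eqref{cons} we have $\nu\le\max(0,\nu-1)$ and $1\ge\deg t\ge1-\nu$. Therefore $\nu=0$ and $\deg t=1$.

If $v_l\ne v_j$, then $\deg(\dot p_j-\dot p_l)=0$ by~\eqref{cons}, and so $\deg(p_j-p_l)\ge1$ by~\eqref{der}. The sum in~\eqref{null} thus has negative degree. This is only possible if $g=0$ and $v_j=0$. As $j$ was arbitrary, \eqref{pf} gives $V=0$, and then $R_t=0$ by~\eqref{eq}.
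\end{proof}

\section{Rational functions over Puiseux series}\label{tree}

When $R$ has multiple zeros, the curve $(x,y,\vp)$ may break into several components at large scales. We keep track of them by means of the tree of discs in $\KK$. The material of this section is standard, see for example~\cite{BR}, and we include the short proofs.

A {\it disc} is a set $\Delta=\{w\in\KK\,,\ \deg(w-a)\le q\}$, with $a\in\KK$ and $q\in\Q$. After the substitution $w=a+s^q\om$, a function $G\in\KK(w)$ expands into a Puiseux series with coefficients in $k(\om)$. We denote its degree by $\deg_\Delta G$. Its reduction $[G]$ on $\Delta$ is either an element of $k(\om)$ or the constant $\infty$. The same notation is used for forms $G\,dw=s^qG\,d\om$. Leading coefficients and reductions are regarded as functions or forms on $k\cup\{\infty\}$.

Any two discs, or points of $\KK\cup\{\infty\}$, are joined by a unique {\it path} of discs: we enlarge the first one until it contains the second, and then shrink towards the second. (A path to $\infty$ only goes up.) Length along a path is measured by the change of $q$. The {\it directions} in which one can leave $\Delta$ are labelled by the points $\om_0\in k\cup\{\infty\}$, a point $w$ lying in the direction $\om_0=[(w-a)/s^q]$.

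Factoring $G\ne0$ into linear factors, we see that $\deg_\Delta G$ is continuous and piecewise linear along paths, with finitely many rational breakpoints. We also see that the following three integers coincide:
\begin{itemize}
\item the slope of $\deg_\Delta G$ as we leave $\Delta$ in the direction $\om_0$;
\item the order of the pole at $\om_0$ of the leading coefficient of $G$ (negative for a zero);
\item the number of poles minus the number of zeros of $G$ in the direction $\om_0$.
\end{itemize}

\begin{proposition}\label{discs}
Let $G\in\KK(w)$.
\begin{itemize}
\item[(a)] If the leading coefficient of $dG$ on $\Delta$ has a pole at $\om_0$, then there is a path which leaves $\Delta$ in the direction $\om_0$, ends at a pole of $G$, and along which the degree of $dG$ is strictly increasing.
\item[(b)] There are only finitely many discs on which $[G]$ is non-constant.
\item[(c)] Assume that $[G]$ is constant (possibly $\infty$) on each interior disc of a path. Then the constant is the same for all these discs. It is also the value of $[G]$ at each end of the path, where at an end which is a disc we evaluate $[G]$ in the direction of the path.
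\end{itemize}
\end{proposition}

\begin{proof}
(a) After subtracting an element of $\KK$, we may assume that the leading coefficient of $G$ on $\Delta$ is non-constant. It then has a pole at $\om_0$, so this direction contains more poles than zeros. We move in this direction, and whenever the zeros and poles ahead of us separate, we again choose a direction with more poles than zeros. The path ends at a pole, and the slope of $\deg G$ along it is positive. In particular the leading coefficient of $G$ stays non-constant, so that $G$ and $dG$ have the same degree.

(b) On such a disc $[G]$ takes the values $0,1,\infty$. Three different directions therefore contain a zero of $G$, a zero of $G-1$ and a pole of $G$. These three points determine the disc.

(c) Let $c$ be the value at one end. Replacing $G$ by $1/G$ if necessary, we may assume $c\in k$. Then $\deg_\Delta(G-c)<0$ for the interior discs close to this end. If there is a first disc at which the degree returns to zero, then on this disc $[G]$ is non-constant and takes the value $c$ in the backward direction. By assumption, this can happen only at the other end.
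\end{proof}

\section{Non-zero gravity}\label{secmain}

\begin{theorem}\label{main}
If $g\ne0$, then the only rational solution of~\eqref{eq} is $R=1,\ V=0$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{simple}, we assume that $p_1$ is a multiple zero of $R$ and seek a contradiction. Fix $\ve>0$ with $\ve|v_j|<1$ for all $j$, and let
\[
L=x+y+\ve\vp\,.
\]
The poles of $x,y,\vp$ are of three kinds. They are the multiple zeros $p_j$, which we call {\it upper}, their conjugates $\bar p_j$, which we call {\it lower}, and the point $\infty$, which we call {\it flat}. At an upper pole $y$ is regular and $\vp/x$ takes the value $v_j$. Similar statements hold at the lower poles. Hence all these points are poles of $L$, and at them the pair $(x/L,\,y/L)$ takes the values
\begin{equation}\label{kinds}
\Big(\frac1{1+\ve v_j}\,,\,0\Big)\ \ \hbox{(upper)},\qquad \Big(0\,,\,\frac1{1+\ve\bar v_j}\Big)\ \ \hbox{(lower)},\qquad \Big(\frac12\,,\,\frac12\Big)\ \ \hbox{(flat)}.
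\end{equation}
These values are independent of $t$, and the entry $1/2$ occurs only at the flat pole.

We divide the argument into five steps.

\step{1}
We first choose the elements to which Proposition~\ref{scale} will be applied. Let $n$ be the degree of the rational function $L$, and consider
\begin{equation}\label{E}
E(T,\ell)=\prod_{L(w)=\ell}\big(T-x(w)\big)=E_0(T,\ell)+\sum_{i+j<n}a_{ij}\,T^i\ell^j\,,
\end{equation}
the roots being counted with multiplicity. By~\eqref{kinds}, this is a polynomial of total degree $n$ over $K$, and its top-degree part $E_0$ has coefficients in $\C$ and is monic in $T$. Clearly $E(x,L)=0$. We define $E'$ and $a'_{ij}$ in the same way, with $y$ in place of $x$. Let $\xi_1,\dots,\xi_m$ be the list
\begin{equation}\label{list}
t^3\,,\qquad r_j\,,\ \bar r_j\,,\qquad (a_{ij})^{1/(n-i-j)}\,,\ (a'_{ij})^{1/(n-i-j)}\,,
\end{equation}
with any choice of the roots. We show that {\sl $K$ is algebraic over $\C(\xi_1,\dots,\xi_m)$.}

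Let $K_1\subset K$ be the algebraic closure of the latter field, and let $\sigma$ be an automorphism of $K$ over $K_1$, acting on the coefficients of rational functions. The map $w\mapsto(x,L)$ is birational onto the curve $E=0$. Indeed, $w=\infty$ is the only pole of $L$ at which $x/L=1/2$, and it is a simple pole. The map $(\sigma x,\sigma L)$ is another birational parametrization of the same curve, and so the two differ by a M\"obius transformation. This transformation fixes $\infty$ by~\eqref{kinds}, and it is the identity by~\eqref{norm}. Hence $\sigma$ fixes $x$ and $L$. In the same way it fixes $y$, and therefore also $\vp$. It follows that $x,y,\vp\in K_1(w)$. The equations $y(p_j)=r_j$ and $x(\bar p_j)=\bar r_j$ now give $p_j,\bar p_j\in K_1$. These data determine $Z$, $FZ$ and their conjugates, and so $K_1=K$.

From now on we use the embedding given by Proposition~\ref{scale} for the list~\eqref{list}. As $\deg t\le1/3$, the first inequality in~\eqref{cons} gives
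\begin{equation}\label{nu}
\nu\ge\tfrac23\ge2\deg t\,.
\end{equation}
We can therefore define
\[
\kappa=[\,g^2t^2/s^\nu\,]\in k\,.
\]

On a disc $\Delta$ we write $\hat x,\hat y,\hat\vp,\hat L$ for the reductions of $x/s,\,y/s,\,\vp/s,\,L/s$. Since $\deg a_{ij}\le n-i-j$, the polynomial $s^{-n}E(sT,s\ell)$ has a reduction $\hat E\in k[T,\ell]$, which is monic in $T$. The same is true for $E'$. The equations $E(x,L)=E'(y,L)=0$ now have the following consequences.
\begin{itemize}
\item[(A)] If $\deg_\Delta L\le1$, then $x,y,\vp$ have degree at most $1$ on $\Delta$, and $\hat E(\hat x,\hat L)=0$. If in addition $\hat L$ is constant, then so are $\hat x$ and $\hat y$.
\item[(B)] If $\deg_\Delta L>1$, then $[x/L]$ and $[y/L]$ are constant, being roots of $E_0(T,1)$ and $E_0'(T,1)$.
\end{itemize}

Let $\SSS$ be the set of discs on which $\hat L$ is non-constant. These discs represent the components of the limit curve. The set $\SSS$ is finite by Proposition~\ref{discs}(b), and it is non-empty by Proposition~\ref{discs}(c), applied to a path from a zero of $L$ to a pole. We set
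\[
\|dG\|=\max_{\Delta\in\SSS}\,\deg_\Delta dG\,.
\]
By (A), the numbers $\|dx\|,\|dy\|,\|d\vp\|$ are at most $1$.

\step{2}
We prove the following maximum principle.
\begin{itemize}
\item[(M)] {\sl Let $G\in\KK(w)$ be non-constant, with all its poles among those of $L$. Let $\Delta$ be a disc with $\deg_\Delta dG\ge\|dG\|$, and let $\om_0$ be a pole of the leading coefficient of $dG$ on $\Delta$. Then $\hat L(\om_0)=\infty$, and the value of $([x/L],[y/L])$ at $\om_0$ is equal to the value~\eqref{kinds} at some pole of $G$.}
\end{itemize}
Consider the path given by Proposition~\ref{discs}(a). On its interior discs the degree of $dG$ exceeds $\|dG\|$, and so none of them belongs to $\SSS$. The path ends at a pole of $L$. By Proposition~\ref{discs}(c), $\hat L=\infty$ on the interior discs and at $\om_0$. By (B), we can now apply Proposition~\ref{discs}(c) to $x/L$ and $y/L$, and this proves (M).

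We will call such a point $\om_0$ upper, lower or flat according to its value in~\eqref{kinds}. The three possibilities exclude each other. Note that a point $\om_0$ as in (M) always exists, since a non-zero rational 1-form on $k\cup\{\infty\}$ has a pole.

Suppose that the poles of $G_1$ are all of one kind and the poles of $G_2$ are all of another kind. Then
\begin{equation}\label{split}
\max\big(\|dG_1\|\,,\,\|dG_2\|\big)\le\|d(G_1+G_2)\|\,.
\end{equation}
Otherwise $\|dG_1\|=\|dG_2\|$, and on a disc of $\SSS$ where this degree is attained the leading coefficients of $dG_1$ and $dG_2$ are opposite. By (M), a pole of this coefficient would be of two different kinds.

\step{3}
We pass to the limit in~\eqref{br}. By Proposition~\ref{poles},
\begin{equation}\label{PL}
F\,dX=-igt\,dw+d\Pi+\dots\,,\qquad F^2\,dX=-g^2t^2\,dw+d\Lambda+\dots\,,
\end{equation}
where $\Pi,\Lambda\in K(w)$ vanish at $\infty$ and have only upper poles. The dots stand for linear combinations of the forms $dw/(w-p_j)$ with coefficients in $\C$, and these have degree at most $0$ on every disc. We have $\vp=g^2t^3/3+\Pi+\bar\Pi$, and $x-w$ has only upper poles. So~\eqref{split} gives
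\begin{equation}\label{first}
\|dw\|\le1\,,\qquad\|d\Pi\|\le1\,,\qquad\|d\bar\Pi\|\le1\,.
\end{equation}
On a disc of $\SSS$ we write $\eta=[dw/s]$. By (M), the form $\eta$ can have poles only at flat points.

We claim that
\begin{equation}\label{second}
\|d\Lambda\|<1+\nu\,,\qquad\|d\bar\Lambda\|<1+\nu\,.
\end{equation}
Assume that $h=\|d\Lambda\|\ge1+\nu$. Take a disc of $\SSS$ on which this degree is attained, and a pole $\om_0$ of the leading coefficient of $d\Lambda$. By (M) the point $\om_0$ is upper. Hence $\hat x$ has a pole at $\om_0$, while $\eta$ is regular there. We now reduce the identity
\[
\frac{dX}{s}\cdot\frac{F^2\,dX}{s^h}=\left(\frac{F\,dX}{s^{(1+h)/2}}\right)^2 ,
\]
using~\eqref{nu}, \eqref{PL} and~\eqref{first}. The first factor on the left reduces to $d\hat x$. The second one reduces to the leading coefficient of $d\Lambda$ plus a multiple of $\eta$. Both have a pole at $\om_0$. On the other hand, $(1+h)/2$ is greater than $1$ and at least $1+\deg t$, and so the right-hand side reduces to a multiple of $\eta^2$. This contradiction proves the first bound in~\eqref{second}. The second is proved in the same way, with $Y$ and the lower poles.

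Let $\Delta\in\SSS$, with coordinate $w=a+s^q\om$. In the brackets we may take the time derivative at fixed $\om$, since it is equal to $\partial_t+\dot a\,\partial_w$. This derivative acts on the expansions on $\Delta$ as $s^{\nu-1}\sum e_i\partial_i$, with $\partial_i\om=0$, and so it satisfies~\eqref{der}. In particular, the time derivatives of the logarithms in~\eqref{XYP} have degree at most $\nu-1$. Hence replacing $X,Y,\Phi$ by $x,y,\vp$ changes the left-hand sides of~\eqref{br} by terms of degree at most $\nu$. We divide~\eqref{br} by $s^{1+\nu}$ and reduce, using~\eqref{nu} and \eqref{PL}--\eqref{second}. With the notation $\{G,H\}_\delta=\delta G\,dH-\delta H\,dG$, the result is
\begin{equation}\label{limit}
\{\hat x,\hat y\}_\delta=0\,,\qquad\{\hat\vp,\hat x\}_\delta=\{\hat\vp,\hat y\}_\delta=\kappa\,\eta\,.
\end{equation}

When $\kappa\eta=0$, these equations say that the component does not move. We will use this in the following form.
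\begin{itemize}
\item[(S)] {\sl Let $\Delta\in\SSS$, and assume that $\kappa\eta=0$ on $\Delta$. Let $G,H$ be linear combinations of $\hat x,\hat y,\hat\vp$ over $\C$, with $G$ non-constant. If $G(\om_0)\in\C$ and $H(\om_0)\ne\infty$, then $\delta\big(H(\om_0)\big)=0$.}
\end{itemize}
Indeed, by~\eqref{limit} the derivation $\delta-(\delta G/G_\om)\,\partial_\om$ of $k(\om)$ annihilates $G$ and $H$. Let $Q$ be the irreducible polynomial over $k$ with $Q(G,H)=0$, normalized so that one of its coefficients is $1$. Applying our derivation to this equation, we see that the polynomial $\delta Q$ also vanishes at $(G,H)$. It is therefore a constant multiple of $Q$, and by the normalization it is zero. The polynomial $Q(G(\om_0),\,\cdot\,)$ is non-zero, since $Q$ is irreducible and $G$ is non-constant. Thus $H(\om_0)$ is algebraic over the field $\ker\delta$, and hence it belongs to this field.

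\step{4}
We show that {\sl $\kappa=0$.} This is where the connectedness of the curve is used.

Consider the functions $(x-y)/s$ and $\vp/s$ along the path from $\infty$ to $p_1$. By~\eqref{norm}, their values at $\infty$ reduce to $0$ and to $c=[g^2t^3/(3s)]$, respectively. By~\eqref{der},
\[
\delta c=\kappa\,.
\]
The function $x-y$ has a pole at $p_1$. By Proposition~\ref{discs}(b),(c), there is a first disc $\Delta$ on the path on which one of our two functions has a non-constant reduction. Moreover, the two reductions on $\Delta$ take the values $0$ and $c$ at the point $\om_1$ which represents the direction back to $\infty$. In particular, $x-y$ and $\vp$ have degree at most $1$ on $\Delta$.

Let $G$ be one of the functions $x-y$, $\vp$ for which $[G/s]$ is non-constant on $\Delta$. Then $\deg_\Delta dG=1\ge\|dG\|$, and $G$ has only upper and lower poles. By (M) and~\eqref{kinds}, there is a point $\om_0$ with
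\[
\hat L(\om_0)=\infty\,,\qquad[(x-y)/L](\om_0)\ne0\,.
\]
The second relation implies $\deg_\Delta L\le\deg_\Delta(x-y)\le1$. The first one then shows that $\Delta\in\SSS$, and together they show that $\hat x-\hat y$ has a pole at $\om_0$. So $\hat x-\hat y$ is non-constant.

Inserting~\eqref{limit} into the identity
\[
\{\hat\vp,\hat y\}_\delta\,d\hat x-\{\hat\vp,\hat x\}_\delta\,d\hat y=\{\hat x,\hat y\}_\delta\,d\hat\vp\,,
\]
we obtain $\kappa\,\eta\,d(\hat x-\hat y)=0$, and hence $\kappa\eta=0$ on $\Delta$. We can therefore apply (S) to $\hat x-\hat y$ and $\hat\vp$ at the point $\om_1$. This gives $\kappa=\delta c=0$.

\step{5}
We show that {\sl $\deg\dot\xi<\nu$ for every $\xi$ in the list~\eqref{list}}, which contradicts~\eqref{xi}.

For $\xi=t^3$ this follows from $\kappa=0$, because $g\ne0$. For $r_j$ and $\bar r_j$ it follows from~\eqref{cons}, because $\nu>0$.

To deal with the remaining elements, fix $\ell\in\C$ and a root $w_0\in\KK$ of the equation $L=s\ell$. By Proposition~\ref{discs}(c), the path from $w_0$ to $\infty$ meets $\SSS$. Let $\Delta$ be the first disc of $\SSS$ on this path, and let $\om_0$ be the direction from $\Delta$ to $w_0$. By Proposition~\ref{discs}(c), we have $\hat L=\ell$ on the discs between $w_0$ and $\Delta$, and $\hat L(\om_0)=\ell$ on $\Delta$. By (A), $\hat x$ is also constant on the intermediate discs, and hence
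\[
[x(w_0)/s]=\hat x(\om_0)\in k\,.
\]
Since $\kappa=0$, statement (S) shows that $\delta$ annihilates this value. By~\eqref{E},
\[
\hat E(T,\ell)=\prod_{L(w_0)=s\ell}\big(T-[x(w_0)/s]\big)\,,
\]
and so $\delta\hat E(T,\ell)=0$ for every $\ell\in\C$. Therefore $\delta$ annihilates each coefficient of $\hat E$. If $\xi=(a_{ij})^{1/(n-i-j)}$, then $[\xi/s]^{n-i-j}$ is one of these coefficients, and so $\delta[\xi/s]=0$. By~\eqref{der} this means that $\deg\dot\xi<\nu$. The same reasoning applies to $a'_{ij}$, and the theorem follows.
\end{proof}

\begin{remark}
Consider any solution of~\eqref{eq} with $g\ne0$ which satisfies (c) and is never flat. By Theorem~\ref{main}, there is no time interval, however short, on which it satisfies (a) and (b). In this sense rational initial data leave the class of rational functions immediately. Our argument does not identify the singularities which appear. Square-root branch points are expected, see~\cite{Ta,KSZ,DDLZ}.
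\end{remark}

\section{Zero gravity and a single pole}\label{secone}

The next theorem, together with Theorem~\ref{main}, contains the result of~\cite{LZ} on the functions~\eqref{lz}.

\begin{theorem}\label{onepole}
If $g=0$, there is no rational solution for which $V$ has exactly one pole, whatever its order.
\end{theorem}

\begin{proof}
Let $a$ be the pole of $f=F$, and let $m\ge1$ be its order. By Proposition~\ref{poles}, $Z$ vanishes at $a$ to some order $n\ge2m$. From~\eqref{local} we get
\begin{equation}\label{bal}
\bar f_w=(\bar RfZ)_w+O\big((w-a)^{n-1}\big)\,,
\end{equation}
which is one of the local conditions of~\cite{LZ}. Hence $\bar f_w$ vanishes at $a$ to order exactly $n-m-1\ge m-1$, and $f_w$ vanishes to the same order at $\bar a$. But $(w-a)^{m+1}f_w$ is a non-zero polynomial of degree at most $m-1$. It follows that $n=2m$ and
\[
f=c\,(\theta^m-1)\,,\qquad\theta=\frac{w-\bar a}{w-a}\,,
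\]
for some $c=c(t)\ne0$. Then $\bar B=|c|^2(1-\theta^{-m})$, and the second equation of~\eqref{ZF} becomes
\[
Df=m\,|c|^2\,R\,\theta_w/\theta\,.
\]
The left-hand side is regular in $\C_+\setminus\{a\}$ by~\eqref{breal}, and $\theta_w/\theta$ has no finite zeros. So $a$ is the only pole of $R$, and
\[
Z=\frac{(w-a)^{2m}}{(w-q_1)\cdots(w-q_{2m})}
\]
for some $q_j\in\C_+\setminus\{a\}$. A direct calculation now gives
\[
\frac{f_wZ}{\bar f_w\bar Z}=-\frac c{\bar c}\,\prod_{j=1}^{2m}\frac{w-\bar q_j}{w-q_j}\,.
\]
By~\eqref{bal} with $n=2m$, the left-hand side is equal to $-1$ at $w=a$. The right-hand side has modulus greater than $1$ at this point, because $a$ and all the $q_j$ lie in $\C_+$. This is a contradiction.
\end{proof}

\begin{remark}
For $g=0$ the far field does not drift, and Step 5 in the proof of Theorem~\ref{main} fails for the element $t^3$. By Theorems~\ref{simple} and~\ref{onepole}, a non-trivial rational solution would have, on some time interval, a multiple zero of $R$ and at least two distinct poles of $V$. Whether such a solution exists remains open. We have also left aside the analogous questions for periodic waves and for non-zero surface tension.
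\end{remark}

\end{document}
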